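**On the representation of forms by smooth complete intersections**

Claude

*Autonomous unpublished manuscript*

Let $F=(F_1,\dots,F_c)$ be a system of forms in $\mathbb C[y_1,\dots,y_r]$, of positive degrees $k_1,\dots,k_c$ not all equal to 1. We assume that the Jacobian matrix $dF(y)$ has rank $c$ at every nonzero solution of $F(y)=0$. Thus $F$ defines a smooth complete intersection $X\subset\mathbb P^{r-1}$.

Let $M$ be a product of projective spaces, of total dimension $n\ge1$, and let $\mathcal O(1)$ be the line bundle of degree one on each factor. For an ample line bundle $L$ on $M$ put $S_m=H^0(M,L^m)$. The main case is $M=\mathbb P^n$, $L=\mathcal O(d)$, where $S_m$ is the space of forms of degree $md$ in $n+1$ variables. Substitution in $F$ gives a map
$$\Phi:S_1^{\,r}\to S_{k_1}\oplus\dots\oplus S_{k_c},\qquad g\mapsto F(g).$$
Set
$$\rho=k_1^n+\dots+k_c^n,\qquad \delta=r\dim S_1-\sum_i\dim S_{k_i}.$$
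We prove the following, for every such $F$ and every $L$.

**THEOREM**

(i) If $r>\rho$, then $\Phi$ is surjective, and each of its fibers has an irreducible component of dimension $\delta$.

(ii) If $r>\rho+1$, then there is a morphism $\varphi:M\to X$ with $\varphi^*\mathcal O_X(1)=L$ and
$$H^1(M,\varphi^*T_X)=H^1(M,\varphi^*T_X\otimes\mathcal O(-1))=0.$$
In particular $\mathrm{Hom}(M,X)$ is smooth at $\varphi$, of the expected dimension $\delta-1$.

The inequality $r>\rho$ is that of the Tsen–Lang–Nagata theorem [L], [N] on zeros of forms over function fields in $n$ variables. The dimension count behind that theorem does not solve $F(g)=f$ in polynomials, since all the solutions it finds after homogenizing may lie at infinity. Part (i) says that for a smooth system the same number of variables represents every $f$, with no denominators and in the natural degree.

For $F=y_1^k+\dots+y_r^k$ and $M=\mathbb P^n$, the surjectivity of $\Phi$ is the Waring problem for polynomial rings. Fröberg, Ottaviani and Shapiro [FOS] showed that $\Phi$ is dominant for $r=k^n$. Brosch and Shapiro [BrS] have recently shown that it is then surjective, which for this particular form is one better than (i). Both proofs use the diagonal shape of $F$.

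For arbitrary smooth hypersurfaces, Starr [S] treated linear substitutions, that is $M=\mathbb P^n$ and $L=\mathcal O(1)$, with a bound adapted to that case. See also Kazhdan and Ziegler [KZ] for systems of high rank. In higher degree, Browning and Yamagishi [BY] proved that the space of maps of given degree from $\mathbb P^2$ to a smooth hypersurface of sufficiently low degree is irreducible of the expected dimension, and Mishra [M] treats $\mathbb P^n$ for $n>2$. Statements of that kind are false in our range, as Example 1 shows, so a good component has to be singled out.

We do this by degenerating $M$ to a union of linear spaces, along the standard triangulation of its polytope (see [St], Chapter 14), and then solving the equations one vertex at a time. Each new vertex carries at most $\rho$ equations. The step that adds a vertex extends Starr's construction of linear subspaces [S], and uses the hyperplane section argument of Bayer and Stillman [BaS]. The order in which the vertices are added is known in mesh generation as tent pitching [US]. At the end we view the original equations as a deformation of their weighted leading forms, a standard device (compare [DP]). Quadratic weights, and the deduction of surjectivity from one good zero of $\Phi$, also appear in [BrS].

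The next example shows that the bounds leave almost no room for improvement.

**Example 1.**

When $L$ is replaced by higher and higher powers, $\dim S_k/\dim S_1$ tends to $k^n$. So if $r<\rho$, the map $\Phi$ is not even dominant for large $L$.

Part (ii) can fail for $r=\rho+1$. For a smooth quadric threefold and $M=\mathbb P^2$ we have $r=5$ and $\rho=4$, and there is no plane on $X$.

Finally, let $F=y_1^k+\dots+y_r^k$ with $r$ even and $k^n<r<2k^n$. Then $X$ contains a $\mathbb P^{r/2-1}$. The maps from $M$ to this subspace form a family of dimension $\frac r2\dim S_1-1$, which exceeds $\delta-1$ for large $L$.

The Theorem also applies to singular systems, and to the analogue for forms of the Hilbert–Kamke problem.

**Corollary.**

(i) Drop the smoothness assumption on $F$, and let $s$ be the dimension of the set of $y\in\mathbb C^r$ with $F(y)=0$ and $\operatorname{rank}dF(y)<c$. If $r-s>\rho$, then $\Phi$ is surjective.

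(ii) Let $k\ge2$ and $r>1^n+2^n+\dots+k^n$. Given forms $f_1,\dots,f_k$ in $n+1$ variables with $\deg f_j=jd$, there are forms $g_1,\dots,g_r$ of degree $d$ such that $g_1^j+\dots+g_r^j=f_j$ for $j=1,\dots,k$.

*Proof of the Theorem*

We use the following standard fact.

$(\star)$ If a holomorphic map $\mathbb C^a\to\mathbb C^b$ has fiber dimension $a-b$ at some point, then near that point it is open and all its fibers have dimension $a-b$.

The components of $\Phi$ are homogeneous. Hence, by $(\star)$, part (i) follows from

(i′) $\Phi^{-1}(0)$ has an irreducible component of dimension $\delta$.

Passing to the common kernel of the linear equations lowers $r$ and $\rho$ by the same amount, and changes none of $X$, $\delta$, $\Phi^{-1}(0)$. So we assume from now on that all $k_i\ge2$. In particular $dF(0)=0$. Put $V=\mathbb C^r$. Part (ii) follows from

(ii′) if $r>\rho+1$, then for some $g\in\Phi^{-1}(0)$ the map
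$$dF(g):V\otimes H^0(L(-1))\to\bigoplus_iH^0(L^{k_i}(-1))$$
is onto.

Indeed, the bundles $L^{k_i}(-1)$ are globally generated, so $dF(g)$ then has rank $c$ at every point of $M$. Hence $g$ vanishes nowhere and defines $\varphi:M\to X$. We get exact sequences
$$0\to\mathcal K\to V\otimes L\to\bigoplus_iL^{k_i}\to0,\qquad 0\to\mathcal O\to\mathcal K\to\varphi^*T_X\to0.$$
By (ii′), $H^1(\mathcal K(-1))=0$. Multiplying by sections of $\mathcal O(1)$ in (ii′) gives $H^1(\mathcal K)=0$. Since $\mathcal O$ and $\mathcal O(-1)$ have no higher cohomology, (ii) follows.

We first study the equations $F(g)=0$ on unions of linear spaces. A *complex* $\Delta$ is a finite graph. Its *simplices* are the sets of pairwise adjacent vertices, including the empty set. Subcomplexes are always induced subgraphs. The star $\operatorname{st}\sigma$ of a simplex consists of the vertices equal or adjacent to every vertex of $\sigma$, so $\operatorname{st}\emptyset=\Delta$. Let
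$$A=A(\Delta)=\mathbb C[x_u:u\in\Delta]/(x_ux_w:\ u\ne w\text{ not adjacent}),$$
and consider the graded $A$-modules
$$E=V\otimes A(1),\qquad W=\bigoplus_iA(k_i).$$
The elements of $E_0$ are the sums $g=\sum g_ux_u$ with $g_u\in V$, and $F(g)\in W_0$. Put
$$Y(\Delta)=\{g\in E_0:F(g)=0\}.$$
Thus $g\in Y(\Delta)$ if and only if, for every simplex $\sigma$, the system $F$ vanishes on the span of the vectors $g_u$, $u\in\sigma$.

For $g\in Y(\Delta)$, let $K$ and $Q$ be the kernel and the cokernel of the graded map $J=dF(g):E\to W$. Note that $E_{-1}=V$, that $E_m=0$ for $m\le-2$, and that $W$ is generated in degrees $\le-2$. We restrict to a subcomplex by setting the other variables equal to zero.

We say that $g$ is *free at* $u$ if $Q(g|\operatorname{st}u)_{-1}=0$. Since $x_uA\simeq A(\operatorname{st}u)(-1)$, this means that
$$J(Vx_u)=x_uW_{-1}.$$
We say that $g$ is *free* if it is free at every vertex. We say that it is *almost free* if it is free, or if for some $u$ it is free at $u$ and $g|\Delta\setminus u$ is free. These conditions are open and pass to subcomplexes.

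**Lemma 1.**

(a) If $g$ is free at each vertex outside a subcomplex $\Delta'$, then the restriction $K_0(g)\to K_0(g|\Delta')$ is onto.

(b) If $g$ is almost free, then $Q_m=0$ and $K_m=A_mK_0$ for all $m\ge0$. Moreover, the vectors $g_w$, $w\in\sigma$, are linearly independent for every simplex $\sigma$. In particular $Y(\Delta)$ is smooth at $g$, with tangent space $K_0$ of dimension $\dim E_0-\dim W_0$.

*Proof of Lemma 1.*

(a) Extend $\xi\in K_0(g|\Delta')$ by zero. Then
$$J\xi\in\sum_{u\notin\Delta'}x_uW_{-1}=\sum_{u\notin\Delta'}J(Vx_u),$$
so we can correct $\xi$ at the vertices outside $\Delta'$.

(b) The empty complex is trivial. Otherwise choose $u$ such that $g$ is free at $u$ and free on $\Delta\setminus u$. Then the image of $J$ contains $x_uW_{-1}$ and maps onto $W_0/x_uW_{-1}$. So $Q_0=0$, and hence $Q_m=0$ for $m\ge0$.

For a nonempty simplex $\sigma$ we have $Q(g|\sigma)_{-1}=0$. Hence $dF(\sum_{w\in\sigma}p_wg_w)$ has rank $c$ for every $p\neq0$. Since $dF(0)=0$, the $g_w$ are independent.

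We prove $K_m=A_mK_0$ by induction on $m$ and, for fixed $m$, on the number of vertices. Let $\kappa\in K_m$ with $m\ge1$. By induction and (a), after subtracting an element of $A_mK_0$ we may assume that $\kappa$ restricts to zero on $\Delta\setminus u$. Then $\kappa=x_u\kappa'$ with
$$\kappa'\in K_{m-1}(g|\operatorname{st}u)=A_{m-1}K_0(g|\operatorname{st}u).$$
A vertex outside $\operatorname{st}u$ has its star in $\Delta\setminus u$, so $g$ is free there. By (a), $K_0$ maps onto $K_0(g|\operatorname{st}u)$. Hence $\kappa\in A_mK_0$. This proves Lemma 1.

Next we add a vertex. For a complex $\Sigma$, let $\hat\Sigma$ be the cone over $\Sigma$, obtained by adding an apex adjacent to all the vertices. Its ring is $\hat A=A[x]$, and hats will denote the objects attached to $\hat\Sigma$. For $g\in Y(\Sigma)$ put
$$Y_g=\{v\in V:\ g+vx\in Y(\hat\Sigma)\}.$$
This is a cone in $V$, defined by
$$N(\Sigma)=\dim\hat W_{-1}=\sum_{m\le-1}\dim W_m$$
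homogeneous equations of positive degree in $v$. We call $v$ *degenerate* if it lies in the span of the $g_w$, $w\in\sigma$, for some simplex $\sigma$ of $\Sigma$.

**Lemma 2.**

Let $g$ be a general point of an irreducible component $\Gamma$ of $Y(\Sigma)$, and assume that $g$ is almost free.

(a) If $v\in Y_g$ is not degenerate, then $g+vx$ is free at the apex. In particular $Y_g$ is smooth of dimension $r-N(\Sigma)$ at $v$.

(b) Assume that $g$ is free and that, for some $e\ge0$,
$$r-N(\operatorname{st}\sigma)-|\sigma|\ge e\quad\text{for all simplices }\sigma\text{ of }\Sigma.$$
Then the degenerate points of $Y_g$ form a set of dimension at most $r-N(\Sigma)-e$. In particular $Y_g$ has pure dimension $r-N(\Sigma)$.

*Proof of Lemma 2.*

(a) Stratify $\{(g,v):g\in\Gamma,\ v\in Y_g\}$ by smooth varieties and apply generic smoothness to each stratum. For general $g$ and every $v\in Y_g$, the map $\hat K_0\to T_g\Gamma=K_0$ is then onto. By Lemma 1(b), $\hat K_m\to K_m$ is onto for all $m\ge0$. The snake lemma for multiplication by $x$ gives an exact sequence
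$$\hat K_m\to K_m\to\hat Q_{m-1}\xrightarrow{\ x\ }\hat Q_m .$$
Hence $\hat Q_{-1}$ injects into every $\hat Q_m$ with $m\ge0$.

If $v$ is not degenerate, $g+vx$ vanishes nowhere on $\operatorname{Proj}\hat A$. As $X$ is smooth, $\hat J$ has rank $c$ at every point, so $\hat Q_m=0$ for large $m$. Therefore $\hat Q_{-1}=0$.

(b) Let $\mathcal D$ be an irreducible family of pairs $(g,v)$, with $v\in Y_g$ degenerate, which dominates $\Gamma$. Let $a$ be the dimension of its general fiber. We must show that
$$r-a-N(\Sigma)\ge e.$$
If $v=0$ on $\mathcal D$, this is the hypothesis for $\sigma=\emptyset$. Otherwise take a general point $(g,v)$ of $\mathcal D$, and let $T\subset\hat K_0$ be the tangent space there. It maps onto $K_0$ with a kernel of dimension $a$. Put
$$Z=\hat E/\hat AT,\qquad h(m)=\dim Z_m-\dim\hat W_m,$$
and let $\theta:Z\to\hat W$ be the map induced by $\hat J$.

By Lemma 1(b), the map $Z/xZ=E/AK_0\to W$ is bijective in all degrees $m\ge0$. It follows that $h(m)\le h(m-1)$ for $m\ge1$. Also
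$$h(0)=(\dim E_0+r)-(\dim K_0+a)-(\dim W_0+N(\Sigma))=r-a-N(\Sigma).$$
So it suffices to show that $h(m)\ge e$ for large $m$.

Regard $\theta$ as a map of sheaves on $\operatorname{Proj}\hat A$. Its restriction to $x=0$ is an isomorphism, and its target is locally free. By Nakayama's lemma it is an isomorphism near $x=0$. So its kernel and cokernel have finite support, and for large $m$
$$h(m)=\sum_p\bigl(\operatorname{length}\ker\theta_p-\operatorname{length}\operatorname{coker}\theta_p\bigr).$$
The cokernel is supported at the zeros of $g+vx$. There is at least one such zero, since $v$ is degenerate. It is therefore enough to show that each zero $p$ contributes at least $e$.

Write $p$ as $x=1$, $x_w=-\lambda_w$. The support of $\lambda$ is a nonempty simplex $\sigma$, and $v=\sum_{w\in\sigma}\lambda_wg_w$. The variables outside $\operatorname{st}\sigma$ vanish near $p$. The substitution $x_w\mapsto x_w-\lambda_w$, $w\in\sigma$, identifies the local ring at $p$ with the local ring of $A(\operatorname{st}\sigma)$ at the origin, and takes $g+v$ to $g|\operatorname{st}\sigma$.

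Since $g$ is free at the vertices of $\sigma$, we have $Q(g|\operatorname{st}\sigma)_m=0$ for $m\ge-1$. Hence
$$\operatorname{length}\operatorname{coker}\theta_p=\sum_{m\le-2}\dim W(\operatorname{st}\sigma)_m .$$
The kernel of $\hat J_p$ contains the space of constant vectors $K(g|\operatorname{st}\sigma)_{-1}$, of dimension $r-\dim W(\operatorname{st}\sigma)_{-1}$.

On the other hand, our point of $\mathcal D$ is general, so the relation $v=\sum_{w\in\sigma}\lambda_wg_w$ persists nearby on $\mathcal D$, with regular functions $\lambda_w$. Differentiating it shows that the value at $p$ of any element of $T$ lies in the span of the $g_w$, $w\in\sigma$. Evaluating at $p$, we get
$$\operatorname{length}\ker\theta_p\ge r-\dim W(\operatorname{st}\sigma)_{-1}-|\sigma|.$$
Thus $p$ contributes at least $r-N(\operatorname{st}\sigma)-|\sigma|\ge e$. This proves Lemma 2.

The numbers $N(\Sigma)$ will be estimated inside the cube $B=\{0,1\}^n$. We order $\mathbb Z^n$ componentwise, and declare two distinct elements of $B$ adjacent when they are comparable. We write $\mathbf 0$ and $\mathbf 1$ for the least and greatest elements of $B$.

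**Lemma 3.**

(a) If $\hat\Sigma$ is isomorphic to a subcomplex of $B$ that omits at least $t$ vertices, then $N(\Sigma)\le\rho-t$.

(b) If a simplex $\sigma$ of $B$ has $j$ vertices other than $\mathbf 0,\mathbf 1$, then at least $j$ vertices of $B\setminus\{\mathbf 0,\mathbf 1\}$ lie outside $\operatorname{st}\sigma$.

*Proof of Lemma 3.*

(a) The monomials of $A(B)_{k-1}$ correspond to the chains $\epsilon^1\le\dots\le\epsilon^{k-1}$ in $B$. Taking the sum of the chain gives a bijection onto $\{0,\dots,k-1\}^n$, so there are $k^n$ of them. For $k\ge2$, each omitted vertex removes at least its own $(k-1)$-st power.

(b) Let $\epsilon\in\sigma\setminus\{\mathbf 0,\mathbf 1\}$, and let $\epsilon^-<\epsilon<\epsilon^+$ be consecutive in $\sigma\cup\{\mathbf 0,\mathbf 1\}$. Then $\epsilon^-+\epsilon^+-\epsilon$ is incomparable with $\epsilon$ and comparable with the other vertices of $\sigma$. This gives $j$ distinct vertices and proves Lemma 3.

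Lemma 2 requires general data on $\Sigma$. These data will come from an infinite complex $\Lambda$ of dimension $n-1$. Its vertices are the classes in $\mathbb Z^n/\mathbb Z\mathbf 1$. Two classes $u,w$ are equal or adjacent when
$$(u_i-w_i)-(u_j-w_j)\le1\quad\text{for all }i,j.$$
The star of $u$ consists of the classes of $u+\epsilon$, $\epsilon\in B\setminus\{\mathbf 1\}$, and is isomorphic to $B\setminus\{\mathbf 1\}$. In particular, simplices of $\Lambda$ have at most $n$ vertices.

**Lemma 4.**

Assume $r>\rho$. For every finite subcomplex $\Delta$ of $\Lambda$, the variety $Y(\Delta)$ has exactly one irreducible component $\Gamma(\Delta)$ whose general point is free. For $\Delta'\subset\Delta$, the restriction $\Gamma(\Delta)\to\Gamma(\Delta')$ is dominant.

*Proof of Lemma 4.*

By Lemma 1, restriction is a submersion at free points, so the second claim follows from the first. We prove the first by induction on the number of vertices, the empty case being trivial.

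Fix $u\in\Delta$ and let $\Sigma$ be the set of its neighbors in $\Delta$. The fiber of $Y(\Delta)\to Y(\Delta\setminus u)$ over $g$ is $Y_{g|\Sigma}$. If $g$ is general in $\Gamma(\Delta\setminus u)$, then $g|\Sigma$ is general in $\Gamma(\Sigma)$.

For a simplex $\sigma$ of $\Sigma$, the cone over its star in $\Sigma$ embeds in $B$ with apex $\mathbf 0$. By Lemma 3(b) it omits $\mathbf 1$ and at least $|\sigma|$ other vertices. So $N(\operatorname{st}\sigma)\le\rho-1-|\sigma|$, and Lemma 2(b) applies with $e=2$. The general fiber is thus a complete intersection, smooth in codimension one, hence normal. Being a cone, it is connected, hence irreducible.

It follows that exactly one component $\Gamma_u$ of $Y(\Delta)$ dominates $\Gamma(\Delta\setminus u)$. Its general point is free at $u$ by Lemma 2(a), and so is almost free. Any component with a free point dominates $\Gamma(\Delta\setminus u)$ and therefore equals $\Gamma_u$. This gives uniqueness. It remains to show that the general point of $\Gamma_u$ is free.

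We claim that $\Gamma_u=\Gamma_w$ if $u$ and $w$ are distinct and not adjacent. The general point of $\Gamma_u$ is free at $w$, because $\operatorname{st}w\subset\Delta\setminus u$. By Lemma 1, $\Gamma_u$ dominates a component of $Y(\Delta\setminus w)$. This component dominates $\Gamma(\Delta\setminus\{u,w\})$. By the preceding paragraph applied to $\Delta\setminus w$, it is $\Gamma(\Delta\setminus w)$. This proves the claim.

So if the complementary graph of $\Delta$ is connected, all the $\Gamma_u$ coincide and we are done. We are also done if some vertex $u$ is adjacent to all the others. Indeed, freeness at such a $u$ means $Q_{-1}=0$, which implies freeness at every vertex.

In the remaining case no vertex is adjacent to all the others, and $\Delta$ is the disjoint union of nonempty sets $\Delta_1,\Delta_2$ with every vertex of $\Delta_1$ adjacent to every vertex of $\Delta_2$. Choose $u\in\Delta_1$ and represent the vertices of $\Delta_2$ in $u+B$. Let $z$ and $z'$ be the componentwise minimum and maximum of these representatives.

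For any $i,j$, the differences $z_i-z_j$ and $z'_i-z'_j$ are each at most $w_i-w_j$ for a suitable $w\in\Delta_2$. Hence $z$ and $z'$ are equal or adjacent to each vertex of $\Delta_1$. The same is clear for the vertices of $\Delta_2$. By our assumption, neither $z$ nor $z'$ is then a vertex of $\Delta$. In particular $\eta=z'-z$ is neither $\mathbf 1$, which would force $z=u$, nor $\mathbf 0$, which would force $\Delta_2=\{z\}$.

Thus $\hat\Delta\simeq\Delta\cup\{z\}$ embeds in $B$ with apex $\mathbf 0$. It omits $\mathbf 1$, $\eta$, and all the elements incomparable with $\eta$. If $\eta$ has $j$ entries equal to 1, there are $(2^j-1)(2^{n-j}-1)\ge n-1$ such elements. By Lemma 3(a),
$$r-N(\Delta)\ge n+2.$$

Let $g$ be general in $\Gamma_u$. The degenerate vectors form a set of dimension at most $n$, so $Y_g$ contains a nondegenerate one. Lemma 2(a), applied to $\Sigma=\Delta$, gives $\hat Q_{-1}=0$. Hence $Q_{-1}=0$ and $g$ is free. This proves Lemma 4.

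We now come to the complex attached to $(M,L)$. Write $M=\mathbb P^{n_1}\times\dots\times\mathbb P^{n_q}$ and $L=\mathcal O(d_1,\dots,d_q)$. Group the coordinates of $\mathbb Z^n$ into $q$ blocks accordingly, and put
$$P_m=\{u\in\mathbb Z^n:\ md_j\ge u_{j,1}\ge\dots\ge u_{j,n_j}\ge0\text{ for all }j\}.$$
The monomials
$$z^u=\prod_jz_{j,0}^{\,md_j-u_{j,1}}\,z_{j,1}^{\,u_{j,1}-u_{j,2}}\cdots z_{j,n_j}^{\,u_{j,n_j}},\qquad u\in P_m,$$
form a basis of $S_m$, and $z^uz^{u'}=z^{u+u'}$. Make $P=P_1$ into a complex by declaring distinct $u,u'$ adjacent when $u-u'\in\pm B$. Let
$$D_0=\{u\in P:u-\mathbf 1\notin P\}=\{u\in P:\ u_{j,n_j}=0\text{ for some }j\}.$$

**Lemma 5.**

If $r>\rho$, then $Y(P)$ has an irreducible component of dimension $\dim E_0-\dim W_0$. If $r>\rho+1$, this component can be chosen so that, at its general point,
$$J\Bigl(\bigoplus_{u\notin D_0}Vx_u\Bigr)=\sum_{u\notin D_0}x_uW_{-1}.$$

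*Proof of Lemma 5.*

Let $\Pi\subset\Lambda$ be the image of $P$. Consider the subsets $D\subset P$ that contain $D_0$ and are closed downwards in $P$. The set $D_0$ is one of them. The *front* of $D$ is the subcomplex
$$\{u\in D:u+\mathbf 1\notin D\}.$$

The projection maps the front isomorphically onto $\Pi$. It is bijective, since the elements of $P$ in one class form a progression $u,u+\mathbf 1,\dots$ beginning in $D_0$. It clearly preserves adjacency. Conversely, let $u,u'$ be in the front and have adjacent classes, so that $u'-u=\epsilon+j\mathbf 1$ with $\epsilon\in B\setminus\{\mathbf 0,\mathbf 1\}$. If $j\ge1$, then $u'\ge u+\mathbf 1$, so $u+\mathbf 1$ lies in $P$ and hence in $D$. This is impossible. By symmetry $j\le-2$ is impossible too. Hence $u$ and $u'$ are adjacent.

Starting from $D_0$, we add the other vertices of $P$ one by one. At each stage we construct a component $\Gamma_D$ of $Y(D)$ with two properties:

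- it has the expected dimension $\dim E(D)_0-\dim W(D)_0$;
- restriction to the front maps it dominantly to $\Gamma(\Pi)$.

The set $D_0$ is its own front, and we take $\Gamma_{D_0}=\Gamma(\Pi)$.

Given $D\neq P$, let $v$ be minimal in $P\setminus D$. Put $D'=D\cup\{v\}$ and $b=v-\mathbf 1$. The front of $D'$ is obtained from that of $D$ by replacing $b$ with $v$. The set $\Sigma$ of neighbors of $v$ in $D$ consists of the elements $v-\epsilon$ of $P$ with $\epsilon\in B\setminus\{\mathbf 0\}$. They all lie in the front of $D$, and they are all equal or adjacent to $b$.

The map $u\mapsto u-b$ embeds $\hat\Sigma=\Sigma\cup\{v\}$ in $B$, with $b\mapsto\mathbf 0$ and $v\mapsto\mathbf 1$. By Lemma 3,
$$N(\operatorname{st}\sigma)\le\rho-|\sigma|+1$$
for every simplex $\sigma$ of $\Sigma$. For general $g\in\Gamma_D$, the restriction $g|\Sigma$ is general in $\Gamma(\Sigma)$ by Lemma 4. So Lemma 2(b) applies with $e=r-\rho-1$. The fiber $Y_{g|\Sigma}$ of $Y(D')\to Y(D)$ therefore has dimension $r-N(\Sigma)$.

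Since $b$ is adjacent to all the other vertices of $\Sigma$, we have $g+g_bx_v\in Y(D')$ for every $g\in Y(D)$. Let $\Gamma_{D'}$ be a component of $Y(D')$ containing the irreducible set
$$\{g+g_bx_v:\ g\in\Gamma_D\}.$$
Its image in $Y(D)$ is irreducible and contains the component $\Gamma_D$, so it equals $\Gamma_D$. Hence
$$\dim\Gamma_{D'}\le\dim\Gamma_D+r-N(\Sigma).$$
The right side is the expected dimension for $D'$, so equality holds.

At the point $g+g_bx_v$, the data on the new front coincide with those of $g$ on the old front. So the image of $\Gamma_{D'}$ in $Y(\Pi)$ is irreducible and its closure contains the component $\Gamma(\Pi)$. That closure is therefore $\Gamma(\Pi)$. This completes the induction and proves the first claim.

If $r>\rho+1$, then $e\ge1$. At the general point of $\Gamma_{D'}$ the vector $g_v$ is then nondegenerate, so this point is free at $v$. The second claim concerns a linear map which is block triangular for the order in which the vertices were added. Its diagonal blocks are the maps $Vx_v\to x_vW(D')_{-1}$, and these are onto. This proves Lemma 5.

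It remains to pass from $P$ to $M$. Each $y\in P_m$ has the decomposition
$$y=\sum_{l=0}^{m-1}\Bigl\lfloor\frac{y+l\mathbf 1}{m}\Bigr\rfloor,$$
where integer parts are taken componentwise. Its terms lie in $P$ and are pairwise equal or adjacent. It is the only decomposition of $y$ into $m$ terms with this property, since such terms form a chain along which each coordinate increases by at most one. So the monomials of $A(P)_m$ correspond bijectively to the points of $P_m$. In particular $\dim E_0-\dim W_0=\delta$.

Introduce the weights
$$\omega(u)=\sum_iu_i^2+\sum_{i<j}(u_i-u_j)^2 ,$$
where $i,j$ run over all $n$ coordinates. Among $m$-tuples of integers with a given sum, the sum of the squares is least exactly when the integers differ by at most one. Elements of $P$ are pairwise equal or adjacent exactly when each of the linear forms $u_i$ and $u_i-u_j$ varies by at most one on them. Hence the decomposition above is the only one that minimizes the sum of the weights of the terms. Call this minimum $\omega_m(y)$.

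For $g\in V^P$ and $t\ne0$, let $\Phi_t(g)$ have the components
$$t^{-\omega_{k_i}(y)}\cdot\Bigl(\text{coefficient of }z^y\text{ in }F_i\bigl(\textstyle\sum_ut^{\omega(u)}g_uz^u\bigr)\Bigr),\qquad 1\le i\le c,\quad y\in P_{k_i}.$$
These are polynomials in $t$ and $g$. For $t\neq0$, the map $\Phi_t$ is $\Phi$ up to rescaling the coordinates in the source and the target. At $t=0$ only the minimizing decompositions survive. So $\Phi_0$ is the map $g\mapsto F(g)\in W_0$ that defines $Y(P)$.

Let $g$ be a general point of the component given by Lemma 5. Apply $(\star)$ to the map $(t,g)\mapsto(t,\Phi_t(g))$ at $(0,g)$. We obtain points $(t,g_t)$ arbitrarily close to $(0,g)$, with $t\ne0$ and $\Phi_t(g_t)=0$, such that $\Phi_t^{-1}(0)$ has dimension $\delta$ at $g_t$. This proves (i′).

Now assume $r>\rho+1$. Consider the block of the Jacobian matrix of $\Phi_t$ formed by the variables $g_u$ with $u\notin D_0$, and by the components indexed by those $y$ with $y_{j,n_j}\ge1$ for all $j$. At $(0,g)$ this block is the map in the second claim of Lemma 5, so it is onto. It is therefore onto at the nearby points $(t,g_t)$.

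The monomials $z^u$ and $z^y$ involved are exactly those divisible by the section $\prod_jz_{j,n_j}$ of $\mathcal O(1)$. So for $t\ne0$ the block is, up to rescaling, the map in (ii′). This completes the proof of the Theorem.

*Proof of the Corollary*

(i) A general linear subspace of codimension $s$ in $\mathbb C^r$ meets the singular set only at the origin. By Bertini's theorem it is transverse to the rest of $F^{-1}(0)$. The restriction of $F$ to this subspace is thus a smooth system in $r-s>\rho$ variables, and the Theorem applies to it.

(ii) Take $F_j=y_1^j+\dots+y_r^j$ for $1\le j\le k$. We only have to check smoothness. Suppose that $y\ne0$, $F(y)=0$ and $\operatorname{rank}dF(y)<k$. By Vandermonde's determinant, the coordinates of $y$ take fewer than $k$ distinct values. Let $a_1,\dots,a_l$ be the nonzero ones, with multiplicities $m_1,\dots,m_l>0$. Then $\sum_im_ia_i^j=0$ for $j=1,\dots,l$. This contradicts the nonvanishing of another Vandermonde determinant.

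**Remarks.**

(I) By the Theorem and Example 1, $r=\rho$ is the only value for which we do not know whether every smooth system represents all forms in all degrees. For the Fermat form on $\mathbb P^n$ it does, by [BrS]. Our degeneration cannot reach this value. At an interior vertex of $P$ we would have $r-N(\Sigma)=0$, whereas the fiber always contains the line spanned by $g_b$.

(II) The Theorem holds over any algebraically closed field of characteristic zero, by the Lefschetz principle. The assumption on the characteristic enters through generic smoothness in Lemma 2.

(III) For $M=\mathbb P^1$, the morphisms in (ii) are the free rational curves. For $M=\mathbb P^1\times\mathbb P^1$, part (ii) gives maps of every positive bidegree with $H^1(\varphi^*T_X(-1,-1))=0$, on every smooth complete intersection with $\sum k_i^2\le r-2$. This is the type of positivity that de Jong and Starr [JS] require of twisting surfaces. We have not addressed the rational connectedness of the components of $\mathrm{Hom}(M,X)$ constructed here.
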